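# A Short Proof of Consistency for the Sparse Beta Regression Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sparse β-Regression Model (SβRM) of Stein, Feng and Leng describes networks with covariates in which only a few nodes carry their own degree parameter. Their main theorem bounds the excess risk and the $\ell_1$-error of a penalized likelihood estimator when link probabilities may vanish. We give a short, self-contained proof. The sign constraint of the model replaces the compatibility condition by a direct inequality, and an elementary comparison of exponential moments replaces the empirical process machinery, including Bousquet's inequality. The proof allows a smaller penalty, gives a smaller constant, and works whenever at most half of the nodes are active. It covers the misspecified case at no extra cost. We also deduce the central limit theorem for the homophily parameter in a few lines.

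## 1 Introduction

A model for network data should let nodes differ in popularity, let covariates influence which pairs connect, and remain estimable when links are rare. The SβRM of Stein, Feng and Leng (2025), henceforth SFL, meets these demands with a sparse vector of nodal effects. This paper simplifies its theory.

Suppose that for each pair $i<j$ of $n$ nodes we observe a link indicator $A_{ij}$ and a covariate $Z_{ij}\in\mathbb R^p$. Conditionally on the covariates the links are independent, with

$$
P(A_{ij}=1\mid Z)=p_{ij}=\frac{\exp(\beta_i+\beta_j+\mu+Z_{ij}^T\gamma)}{1+\exp(\beta_i+\beta_j+\mu+Z_{ij}^T\gamma)}.
$$

The heterogeneity parameter $\beta$ is non-negative and sparse, $\mu$ sets the overall density, and $\gamma$ measures homophily. The model descends from the β-model (Chatterjee, Diaconis and Sly, 2011), to which Graham (2017) added covariates and Chen, Kato and Leng (2021) added sparsity. Stein and Leng (2023) treat a directed version.

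SFL prove their main theorem along the lines of van de Geer (2008) and Bühlmann and van de Geer (2011, Theorem 6.4). They verify a compatibility condition on a cone, using the spectrum of a circulant matrix and a perturbation lemma of Kock and Tang (2019). They then run a two-case localization argument twice. Finally they control an empirical process by symmetrization, contraction, a maximal inequality, a variance calculation and Bousquet's (2002) form of Talagrand's inequality. We know of no shorter proof. The familiar argument that bounds only the score at the truth (Negahban et al., 2012) does not give the theorem directly. The excess risk here averages over fresh covariates, and recovering it from the parameter error through the maximal curvature of the loss costs a second factor of the inverse network density.

Our proof rests on three observations. First, since $\beta\ge0$, the penalty is linear and the estimation error can be negative only at active nodes. Comparing these nodes with the inactive ones gives an inequality valid on the whole parameter space, so no cone is needed. Second, the quantity to be bounded is itself convex, so it suffices to exclude one of its level sets, and no cases arise. Third, the centred loss of a dyad can be replaced, inside an exponential moment, by a linear function with a random sign. The tail bound then follows from Markov's inequality. The consistency proof quotes nothing beyond the inequalities of Jensen, Markov and Cauchy–Schwarz.

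Each observation has precedents. Sign constraints were exploited in high-dimensional regression by Meinshausen (2013), Slawski and Hein (2013) and Koike and Tanoue (2017). Localization by convexity appears in Bühlmann and van de Geer (2011), and on level sets of the excess risk in Chinot, Lecué and Lerasle (2020). Measuring curvature from the best approximation to get a sharp oracle inequality is as in Alquier, Cottet and Lecué (2019). The statement of our Lemma 3 is an instance of classical symmetrization and contraction (Ledoux and Talagrand, 1991), which Belloni and Chernozhukov (2011) combined with exponential moments for quantile regression. Our contribution there is a direct proof that uses the form of the exponential function.

Section 2 states the consistency results and checks that they contain those of SFL. Section 3 treats asymptotic normality, and Section 4 concludes. All proofs are in the Supplementary Materials, where the proof of the main theorem occupies Sections A and B.1–B.4.

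### 1.1 Notation

Put $N=\binom n2$, $d=n+p+1$ and $\psi(x)=\log(1+e^x)$. We write $\theta=(\beta,\mu,\gamma)\in\mathbb R^d$, with true value $\theta_0$. With $e_i$ the $i$th basis vector of $\mathbb R^n$, let $D_{ij}=(e_i+e_j,1,Z_{ij})$, so that $p_{ij}=\psi'(D_{ij}^T\theta_0)$. For a vector $v$, $S(v)$ is its support and $v^-$ its componentwise negative part. Set $s_0=|S(\beta_0)|$ and $s_{0,+}=s_0+p+1$. For $\Delta=(\delta,m,g)\in\mathbb R^n\times\mathbb R\times\mathbb R^p$ define

$$
\|\Delta\|=\sqrt{2/n}\,\|\delta\|_1+|m|+\|g\|_1,
\qquad
Q(\Delta)=\frac1N\sum_{i<j}\mathbb E\,(D_{ij}^T\Delta)^2 .
$$

## 2 Sparse β-Regression Model

The negative log-likelihood and the excess risk are

$$
\mathcal L(\theta)=\sum_{i<j}\big\{\psi(D_{ij}^T\theta)-A_{ij}D_{ij}^T\theta\big\},
\qquad
\mathcal E(\theta)=\frac1N\,\mathbb E[\mathcal L(\theta)-\mathcal L(\theta_0)].
$$

The expectation is over both links and covariates. Both functions are convex. The gradient of $\mathcal E$ vanishes at $\theta_0$, so $\mathcal E\ge0$.

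Let $\Theta=\mathbb R_+^n\times\mathbb R\times\Gamma$ contain $\theta_0$, where $\Gamma\subset\mathbb R^p$ is compact and convex. For $r_n\ge0$ put $\rho_n=1/(1+e^{r_n})\le1/2$ and

$$
\Theta_{\rm loc}=\Theta_{\rm loc}(r_n)=\{\theta\in\Theta:\ |D_{ij}^T\theta|\le r_n\text{ almost surely, for all }i<j\}.
$$

This convex set is non-random, as in the proofs of SFL. Corollary 1 covers the variant in which the constraint is imposed only at the observed covariates. The estimator is any

$$
\hat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta_{\rm loc}}\ \frac1N\mathcal L(\theta)+\lambda\|\beta\|_1 ,
\tag{1}
$$

and we write $\bar\lambda=\sqrt{n/2}\,\lambda$. If $\lambda>0$ and $\Theta_{\rm loc}$ is non-empty, a minimizer exists because the sublevel sets are compact.

### 2.1 Theory

As in SFL, there is a sequence $\rho_{n,0}\to0$ with $\rho_{n,0}\le p_{ij}\le1-\rho_{n,0}$ almost surely. Put $r_{n,0}=\log\{(1-\rho_{n,0})/\rho_{n,0}\}$, so that $\theta_0\in\Theta_{\rm loc}$ whenever $r_n\ge r_{n,0}$. We need the following part of their conditions on the covariates.

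**Assumption 1.** The $Z_{ij}$ are independent and centred, with entries bounded in absolute value by $c$. The smallest eigenvalue of $N^{-1}\sum_{i<j}\mathbb E[Z_{ij}Z_{ij}^T]$ is at least a constant $c_{\min}\in(0,1]$.

SFL also bound the largest eigenvalue by $1/c_{\min}$, which forces $c_{\min}\le1$. The next inequality takes the place of the compatibility condition.

**Proposition 1.** *Let Assumption 1 hold and $n\ge4$. Let $\theta,\theta^*\in\Theta$ with $s=|S(\beta^*)|\le n/2$. Then*

$$
\|\theta-\theta^*\|\le2\sqrt{2/n}\,\big(\|\beta\|_1-\|\beta^*\|_1\big)+7\sqrt{\frac{(s+p+1)\,Q(\theta-\theta^*)}{c_{\min}}}.
$$

For a confidence level $t>0$ define

$$
\bar c=1\vee c,\qquad \lambda_t=2\bar c\,\sqrt{\frac{2\{\log(2d)+t\}}{N}}.
$$

The main theorem reads as follows.

**Theorem 1.** *Let Assumption 1 hold, with $r_n\ge r_{n,0}$, $n\ge4$ and $s_0\le n/2$. If $\bar\lambda\ge4\lambda_t$, then with probability at least $1-e^{-t}$,*

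$$
\mathcal E(\hat\theta)+\bar\lambda\Big(\sqrt{2/n}\,\|\hat\beta-\beta_0\|_1+|\hat\mu-\mu_0|+\|\hat\gamma-\gamma_0\|_1\Big)\le\frac{100}{c_{\min}}\,\frac{s_{0,+}\bar\lambda^2}{\rho_n}.
\tag{2}
$$

This contains Theorem 1 of SFL, which asserts (2) with 128 in place of 100 under two stronger hypotheses. The first is that $s_{0,+}\sqrt{\log n}/(\sqrt n\rho_n)\to0$, with $n$ large enough for their compatibility condition. Their proof of that condition needs $32\sqrt2\,s_{0,+}\le c_{\min}\sqrt n$, which implies $n\ge4$ and $s_0\le n/2$. The second is that, with $a_n=\bar c\sqrt{2\log(2d)/N}$,

$$
\bar\lambda\ge8\Big(8a_n+2\sqrt{\tfrac tN\big\{11(1\vee c^2p)+8\sqrt2\,\bar c\sqrt n\,a_n\big\}}+\tfrac{2\sqrt2\,t\bar c\sqrt n}{3N}\Big).
\tag{3}
$$

The right side of (3) is at least $64a_n+16\bar c\sqrt{11t/N}$, while $8\lambda_t\le16a_n+16\bar c\sqrt{2t/N}$. Thus (3) implies $\bar\lambda\ge8\lambda_t$ for every $t>0$.

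The spare factor of two pays for the other reading of the constraint. Let $\Theta_{\rm obs}$ be the random set of $\theta\in\Theta$ with $|D_{ij}^T\theta|\le r_n$ at the observed covariates, and put $\kappa=c\max_{\gamma\in\Gamma}\|\gamma\|_1$.

**Corollary 1.** *In the setting of Theorem 1, suppose $\bar\lambda\ge8\lambda_t$ and $2\kappa\rho_n\le1$. Then the same conclusion holds when the minimum in (1) is taken over $\Theta_{\rm obs}$.*

The condition $2\kappa\rho_n\le1$ holds for large $n$, since $\rho_n\le\rho_{n,0}\to0$.

If $r_n<r_{n,0}$, the truth may lie outside $\Theta_{\rm loc}$. The target is then a minimizer $\theta^*$ of $\mathcal E$ over $\Theta_{\rm loc}$. Write

$$
\mathcal E_{\rm loc}(\theta)=\mathcal E(\theta)-\mathcal E(\theta^*),\qquad s_+^*=|S(\beta^*)|+p+1,\qquad K=\frac{2}{\rho_n(1-\rho_n)}.
$$

**Theorem 2.** *Let Assumption 1 hold, with $n\ge4$ and $|S(\beta^*)|\le n/2$. If $\bar\lambda\ge4\lambda_t$, then with probability at least $1-e^{-t}$,*

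$$
\mathcal E(\hat\theta)+\bar\lambda\|\hat\theta-\theta^*\|\le\mathcal E(\theta^*)+25\,\frac{s_+^*K\bar\lambda^2}{c_{\min}}.
$$

The bound in Theorem 2 of SFL is $6\mathcal E(\theta^*)+32s_+^*K_n\bar\lambda^2/c_{\min}$, where $K_n=2/\psi''(r_n\vee r_{n,0})\ge K$. Their result therefore follows, with the coefficient of the approximation error reduced from six to one.

## 3 Asymptotic Normality

SFL also show that $\vartheta=(\mu,\gamma)$ can be studentized without debiasing. This follows quickly from Theorem 1. Let $p$, $c$ and $\Gamma$ be fixed, and put

$$
x_{ij}=(1,Z_{ij}),\qquad \hat V=\sum_{i<j}\psi''(D_{ij}^T\hat\theta)\,x_{ij}x_{ij}^T .
$$

**Assumption 2.** (i) $s_{0,+}\sqrt{\log n}/(\sqrt n\,\rho_n^{3/2})\to0$. (ii) $8\lambda_{\log n}\le\bar\lambda=O(\sqrt{\log n/N})$. (iii) $\nabla_\vartheta\mathcal L(\hat\theta)=0$ with probability tending to one.

Part (i) weakens Assumption 4 of SFL, which has $\rho_n^2$ in place of $\rho_n^{3/2}$. The lower bound in (ii) follows from (3), because $8\lambda_{\log n}\le16\sqrt2\,a_n$. The upper bound in (ii) and the estimating equation (iii) are both used in their proof, and we make them explicit. Given (i) and (ii), the bound (2) shows that (iii) holds whenever $r_n-r_{n,0}$ and the distance from $\gamma_0$ to the boundary of $\Gamma$ stay above a positive constant.

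**Theorem 3.** *Let Assumptions 1 and 2 hold and $r_n\ge r_{n,0}$. For either version of the estimator and $k=1,\dots,p+1$,*

$$
\frac{\hat\vartheta_k-\vartheta_{0,k}}{\sqrt{(\hat V^{-1})_{kk}}}\ \xrightarrow{d}\ \mathcal N(0,1).
$$

## 4 Conclusion

The main theorem for the SβRM follows from the sign constraint, convexity and one exponential moment. The finite-sample bound needs only that at most half of the nodes be active. Rate conditions serve only to make it small. We have not revisited the $\ell_q$ bounds of SFL, their debiased estimator of $\beta$, or their Erdős–Rényi submodel. Like theirs, our bound gives $\ell_1$-consistency of $\hat\beta$ only when $\rho_n$ is of larger order than $s_{0,+}\sqrt{\log n/n}$.

---

# Supplementary Materials

## A Proof of Proposition 1

Write $\theta-\theta^*=\Delta=(\delta,m,g)$ and set

$$
b=\sqrt{2/n}\,\delta,\qquad \Pi=\sum_ib_i,\qquad \bar m=m+\frac2n\sum_i\delta_i,\qquad v_i=\delta_i-\frac1n\sum_j\delta_j .
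$$

Since $\beta,\beta^*\ge0$, we have $\Pi=\sqrt{2/n}\,(\|\beta\|_1-\|\beta^*\|_1)$, and $\delta_j\ge0$ for all $j\notin S(\beta^*)$.

We first bound $Q$ from below. We have $D_{ij}^T\Delta=\bar m+(v_i+v_j)+Z_{ij}^Tg$. Because $\sum_iv_i=0$ and $\mathbb EZ_{ij}=0$, the cross terms sum to zero and $\sum_{i<j}(v_i+v_j)^2=(n-2)\|v\|_2^2$. Hence

$$
Q(\Delta)\ge\bar m^2+\frac{n-2}{N}\|v\|_2^2+c_{\min}\|g\|_2^2 .
$$

In the identity $n\|v\|_2^2=\sum_{i<j}(\delta_i-\delta_j)^2$, keep only the pairs in which one node has negative $\delta$ and the other lies outside $S(\beta^*)$. This gives $n\|v\|_2^2\ge(n-s)\|\delta^-\|_2^2$, so $\|v\|_2^2\ge\frac12\|\delta^-\|_2^2=\frac n4\|b^-\|_2^2$. As $n(n-2)/(4N)\ge1/3$ for $n\ge4$,

$$
Q(\Delta)\ge\tfrac13\|b^-\|_2^2+\bar m^2+c_{\min}\|g\|_2^2 .
\tag{4}
$$

Now $|m|\le|\bar m|+\|b\|_1$ and $\|b\|_1=\Pi+2\|b^-\|_1$, and $b^-$ has at most $s$ non-zero entries. By Cauchy–Schwarz and (4),

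$$
\begin{aligned}
\|\Delta\|&\le2\|b\|_1+|\bar m|+\|g\|_1\\
&\le2\Pi+4\sqrt s\,\|b^-\|_2+|\bar m|+\sqrt p\,\|g\|_2\\
&\le2\Pi+\sqrt{(48s+1+p/c_{\min})\,Q(\Delta)} .
\end{aligned}
$$

Finally, $48s+1+p/c_{\min}\le49(s+p+1)/c_{\min}$. ∎

## B Consistency

We prove Theorem 2, of which Theorem 1 is a special case.

### B.1 A quadratic lower bound for $\mathcal E_{\rm loc}$

**Lemma 1.** *For $\theta\in\Theta_{\rm loc}$ we have $Q(\theta-\theta^*)\le K\,\mathcal E_{\rm loc}(\theta)$.*

*Proof.* Let $F(x)=\mathcal E(\theta^*+x(\theta-\theta^*))$ for $0\le x\le1$. The segment lies in $\Theta_{\rm loc}$, so $F'(0)\ge0$ by minimality of $\theta^*$. On $[-r_n,r_n]$ we have $\psi''\ge\rho_n(1-\rho_n)=2/K$, so $F''\ge2Q(\theta-\theta^*)/K$. Integrate twice. ∎

### B.2 Consistency on one event

Let $R=25s_+^*K\bar\lambda^2/c_{\min}$ and define the event

$$
\mathcal I=\Big\{\mathcal E_{\rm loc}(\theta)\le\frac{\mathcal L(\theta)-\mathcal L(\theta^*)}{N}+\frac R4\ \text{ whenever }\|\theta-\theta^*\|\le R/\bar\lambda\Big\}.
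$$

**Lemma 2.** *Under the hypotheses of Theorem 2, on $\mathcal I$ we have $\mathcal E_{\rm loc}(\hat\theta)+\bar\lambda\|\hat\theta-\theta^*\|\le R$.*

*Proof.* Suppose not. By continuity, some $\theta$ on the segment from $\theta^*$ to $\hat\theta$ satisfies

$$
\mathcal E_{\rm loc}(\theta)+\bar\lambda\|\theta-\theta^*\|=R .
$$

Put $y=\mathcal E_{\rm loc}(\theta)$. Since $\theta\in\Theta_{\rm loc}$, we have $y\ge0$ and so $\|\theta-\theta^*\|\le R/\bar\lambda$. The objective in (1) is convex and minimal at $\hat\theta$, so it is no larger at $\theta$ than at $\theta^*$. On $\mathcal I$ this gives

$$
\lambda\big(\|\beta\|_1-\|\beta^*\|_1\big)\le-\frac{\mathcal L(\theta)-\mathcal L(\theta^*)}N\le\frac R4-y .
$$

Multiply Proposition 1 by $\bar\lambda$, recall that $\bar\lambda\sqrt{2/n}=\lambda$, and apply Lemma 1:

$$
R=y+\bar\lambda\|\theta-\theta^*\|\le y+2\Big(\frac R4-y\Big)+\frac75\sqrt{Ry}
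=\frac{99}{100}R-\Big(\sqrt y-\frac7{10}\sqrt R\Big)^2 .
$$

This contradicts $R>0$. ∎

### B.3 The probability of $\mathcal I$

The suprema below are of continuous functions on a compact subset of $\mathbb R^d$, so they are measurable. A random sign takes the values $\pm1$ with equal probability.

**Lemma 3.** *Let $T\subset\mathbb R^d$ be compact and non-empty, and let $W:T\to(0,\infty)$ be continuous and non-random. Let $h$ be a uniformly bounded random continuous function on $T$. Let $f=\phi\circ h$, where $\phi$ is a random 1-Lipschitz function with $\phi(0)=0$. If $\epsilon$ is a random sign independent of $(h,\phi)$, then*

$$
\mathbb E\sup_T We^{\mathbb Ef-f}\le\mathbb E\sup_TWe^{2\epsilon h}.
$$

*Proof.* By Jensen's inequality, applied twice,

$$
e^{\mathbb Ef-f}\le\tfrac12e^{2\mathbb Ef}+\tfrac12e^{-2f}\le\tfrac12\mathbb Ee^{2f}+\tfrac12e^{-2f}.
$$

Multiply by $W$, then take the supremum and the expectation. It remains to show that, for every outcome,

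$$
\sup_TWe^{2f}+\sup_TWe^{-2f}\le\sup_TWe^{2h}+\sup_TWe^{-2h}.
\tag{5}
$$

The two suprema on the right are positive numbers, so we can write them as $Be^{2\tau}$ and $Be^{-2\tau}$ with $B>0$ and $\tau\in\mathbb R$. Then, everywhere on $T$,

$$
W\le Be^{-2|h-\tau|}\le Be^{-2|f-\phi(\tau)|}.
$$

Hence $We^{\pm2f}\le Be^{\pm2\phi(\tau)}$, and the left side of (5) is at most $2B\cosh(2\phi(\tau))$. Since $|\phi(\tau)|\le|\tau|$, this is at most $2B\cosh(2\tau)$, which is the right side. ∎

**Lemma 4.** *For $i<j$, let $\phi_{ij}$ be a 1-Lipschitz function with $\phi_{ij}(0)=0$, determined by $(A_{ij},Z_{ij})$. Put $f_{ij}(\Delta)=\phi_{ij}(D_{ij}^T\Delta)$. For each $M>0$, with probability at least $1-e^{-t}$,*

$$
G:=\sup_{\|\Delta\|\le M}\ \sum_{i<j}\big\{\mathbb Ef_{ij}(\Delta)-f_{ij}(\Delta)\big\}\le NM\lambda_t .
$$

*Proof.* Fix $u>0$ and take independent random signs $\epsilon_{ij}$, independent of the data. The triples $(A_{ij},Z_{ij},\epsilon_{ij})$ are independent across dyads.

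In $\mathbb Ee^{uG}$, replace the terms $u(\mathbb Ef_{ij}-f_{ij})$ by $2u\epsilon_{ij}D_{ij}^T\Delta$, one dyad at a time. No replacement decreases the expectation. To see this, condition on all other dyads and apply Lemma 3 with $h=uD_{ij}^T\Delta$, $\phi(x)=u\phi_{ij}(x/u)$, and $W$ the exponential of the sum of the other terms.

Let $\bar D_{ij}=(\sqrt{n/2}\,(e_i+e_j),1,Z_{ij})$. By the definition of $\|\cdot\|$,

$$
\mathbb Ee^{uG}\le\mathbb E\sup_{\|\Delta\|\le M}\exp\Big(2u\sum_{i<j}\epsilon_{ij}D_{ij}^T\Delta\Big)
=\mathbb E\max_{k\le d}\exp\Big(2uM\Big|\sum_{i<j}\epsilon_{ij}\bar D_{ij,k}\Big|\Big).
$$

Every coordinate $k$ satisfies $\sum_{i<j}\bar D_{ij,k}^2\le\bar c^2N$. For $k\le n$ the sum is $(n-1)n/2=N$. Bound the maximum by a sum of $2d$ exponentials and integrate over the signs, using $\cosh x\le e^{x^2/2}$. This gives

$$
\mathbb Ee^{uG}\le2d\exp(2u^2M^2\bar c^2N).
$$

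Markov's inequality with $u=\lambda_t/(4M\bar c^2)$ yields

$$
P(G>NM\lambda_t)\le2d\exp\{-N\lambda_t^2/(8\bar c^2)\}=e^{-t}.\qquad ∎
$$

### B.4 Proofs of Theorems 1 and 2

Apply Lemma 4 with $M=R/\bar\lambda$ and

$$
\phi_{ij}(x)=\psi(D_{ij}^T\theta^*+x)-\psi(D_{ij}^T\theta^*)-A_{ij}x .
$$

These functions are 1-Lipschitz because $0<\psi'<1$ and $A_{ij}\in\{0,1\}$. We have $\sum_{i<j}f_{ij}(\theta-\theta^*)=\mathcal L(\theta)-\mathcal L(\theta^*)$, whose mean is $N\mathcal E_{\rm loc}(\theta)$. Since $M\lambda_t\le R/4$, it follows that $P(\mathcal I)\ge1-e^{-t}$. Lemma 2 now gives Theorem 2.

If $r_n\ge r_{n,0}$, we may take $\theta^*=\theta_0$. Then $\mathcal E(\theta^*)=0$ and $K\le4/\rho_n$, which gives Theorem 1. ∎

### B.5 Proof of Corollary 1

We alter the loss at arguments that the optimization never visits. Put $w=\rho_n(1-\rho_n)$, $r'=r_n+1/w$ and $\theta^*=\theta_0$. The set $\Theta_{\rm obs}$ is convex and almost surely contains $\theta_0$. Moving $Z_{ij}$ within $[-c,c]^p$ changes $D_{ij}^T\theta$ by at most $2\kappa\le1/w$. Hence $\Theta_{\rm obs}\subset\Theta_{\rm loc}(r')$.

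Let $\tilde\psi$ be the convex $C^1$ function that equals $\psi$ for $|x|\le r_n$, has second derivative $w$ for $r_n<|x|<r'$, and is affine on the two remaining half-lines. Define $\tilde{\mathcal L}$ and $\tilde{\mathcal E}$ with $\tilde\psi$ in place of $\psi$. They have three properties.

1. On $\Theta_{\rm obs}$ we have $\tilde{\mathcal L}=\mathcal L$, so the estimator is unchanged.
2. On $(-r',r')$ we have $\tilde\psi''=\psi''\vee w$, hence also $\tilde\psi\ge\psi$. Moreover $\tilde\psi$ and $\psi$ agree to first order at each $D_{ij}^T\theta_0$, so $\nabla\tilde{\mathcal E}(\theta_0)=0$. For $\theta\in\Theta_{\rm loc}(r')$ it follows that $\mathcal E(\theta)\le\tilde{\mathcal E}(\theta)$ and, as in Lemma 1, $Q(\theta-\theta_0)\le K\tilde{\mathcal E}(\theta)$.
3. Since $-1\le\tilde\psi'\le2$, the modified $\phi_{ij}$ are 2-Lipschitz. Apply Lemma 4 to $\phi_{ij}/2$. As $2M\lambda_t\le R/4$, the modified event $\mathcal I$ has probability at least $1-e^{-t}$.

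The proof of Lemma 2 therefore applies to $\tilde{\mathcal L}$, $\tilde{\mathcal E}$ and $\Theta_{\rm obs}$. It gives (2) for $\tilde{\mathcal E}$, and hence for $\mathcal E$. ∎

## C Proof of Theorem 3

Put

$$
w_{ij}=\psi''(D_{ij}^T\theta_0),\qquad V=\sum_{i<j}\mathbb E[w_{ij}x_{ij}x_{ij}^T],\qquad y_{ij}=V^{-1/2}x_{ij}.
$$

Since $w_{ij}\ge\rho_n/2$, Assumption 1 shows that the eigenvalues of $V$ are at least $c_{\min}N\rho_n/2$. So all $\|y_{ij}\|_2$ are bounded by a non-random $\eta_n=O((N\rho_n)^{-1/2})$, which tends to zero by Assumption 2(i).

The vector $U=\sum_{i<j}(A_{ij}-p_{ij})y_{ij}$ has independent centred summands of norm at most $\eta_n$, and its covariance is $I$. By the Lindeberg–Feller theorem, $U\xrightarrow{d}\mathcal N(0,I)$. The matrix $J=\sum_{i<j}w_{ij}y_{ij}y_{ij}^T$ has mean $I$. Each of its entries has variance at most $\eta_n^2\sum_{i<j}\mathbb E[w_{ij}\|y_{ij}\|_2^2]=(p+1)\eta_n^2$. Thus $J\xrightarrow{P}I$.

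Let $\delta=\hat\beta-\beta_0$ and $\varepsilon_n=s_{0,+}\sqrt{\log n}/(\sqrt n\rho_n)$, so that $\varepsilon_n=o(\sqrt{\rho_n})$. The bound (2) with $t=\log n$ gives

$$
\|\delta\|_1=O_P(\varepsilon_n),\qquad\max_{i<j}|D_{ij}^T(\hat\theta-\theta_0)|=O_P(\varepsilon_n).
\tag{6}
$$

By Assumption 2(iii) and the mean value theorem applied to each dyad, with probability tending to one,

$$
U=\Big(\sum_{i<j}\tilde w_{ij}y_{ij}y_{ij}^T\Big)V^{1/2}(\hat\vartheta-\vartheta_0)+\sum_{i<j}\tilde w_{ij}(\delta_i+\delta_j)y_{ij}.
\tag{7}
$$

Here $\tilde w_{ij}\le1/4$ is the value of $\psi''$ at a point between $D_{ij}^T\theta_0$ and $D_{ij}^T\hat\theta$. The last sum has norm at most $\eta_n(n-1)\|\delta\|_1=O_P(\varepsilon_n/\sqrt{\rho_n})=o_P(1)$.

As in Bach (2010), we use $|\psi'''|\le\psi''$, which says that $\log\psi''$ is 1-Lipschitz. By (6), both $\tilde w_{ij}/w_{ij}$ and $\psi''(D_{ij}^T\hat\theta)/w_{ij}$ tend to one in probability, uniformly over dyads. So the matrix in parentheses in (7) and the matrix $V^{-1/2}\hat VV^{-1/2}$ both equal $J+o_P(1)=I+o_P(1)$. Consequently

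$$
V^{1/2}(\hat\vartheta-\vartheta_0)\xrightarrow{d}\mathcal N(0,I),\qquad\frac{(\hat V^{-1})_{kk}}{(V^{-1})_{kk}}\xrightarrow{P}1 .
$$

Finally, $(\hat\vartheta_k-\vartheta_{0,k})/\sqrt{(V^{-1})_{kk}}$ is the inner product of $V^{1/2}(\hat\vartheta-\vartheta_0)$ with a non-random unit vector. Every subsequence has a further subsequence along which these unit vectors converge, so the inner product tends to $\mathcal N(0,1)$. Slutsky's theorem completes the proof. ∎
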